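\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alt}{{\rm alt}}

\begin{document}
\begin{center}
{\Large \bf On Fair Partitions into Any Number of Parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $r$-color discrepancy of $m$ set functions is the least $D$ such that the ground set has a partition into $r$ parts whose values under each function differ by at most $D$. For non-additive functions with marginals in $[-1,1]$, it is known to be bounded independently of the ground set when $r$ is a prime power. For other $r$, the topological theorem behind this result is false. We show that the discrepancy is nevertheless at most $40(m+1)$ for every $r$. We also prove that any number $r$ of agents with arbitrary valuations have an allocation that is envy-free up to $O(\log r)$ goods and chores. In the proof, the color of each element alternates in time, and the Borsuk-Ulam theorem is applied to the circle of time shifts.
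\end{abstract}

\section{Introduction}
Let $E$ be a set with $n\geq 1$ elements. A set function $f:2^E\to\R$ is {\it $1$-Lipschitz} if $|f(S\cup\{e\})-f(S)|\leq 1$ for all $S$ and $e$. The {\it $r$-color discrepancy} of $f_1,\ldots,f_m$ is the minimum of
$$\max_{i,a,b}|f_i(A_a)-f_i(A_b)|$$
over all partitions $(A_a)_{a\in\Z_r}$ of $E$. Throughout, $r\geq 2$ and parts may be empty.

For $1$-Lipschitz functions, a random partition gives the bound $O(\sqrt{n\log(mr)})$. If $r$ is a prime power, then the dependence on $n$ can be removed \cite{DF,HMMS}. The question studied here is whether it can be removed for every $r$. The first undecided case is that of two functions and six parts. Our main result answers the question affirmatively.

\begin{thm}\label{first}
Let $r\geq 2$ and let $f_1,\ldots,f_m$ be arbitrary set functions on $E$. There are a partition $(A_a)_{a\in \Z_r}$ of $E$ and sets $N_a\subseteq A_a$ with $|N_a|\leq 20(m+1)$ such that, for all $i,a,b$,
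$$f_i(A_a\setminus Y)\geq f_i(A_b\setminus Z)\quad\text{for some }Y\subseteq N_a,\ Z\subseteq N_b.$$
In particular, the $r$-color discrepancy of any $m$ $1$-Lipschitz set functions is at most $40(m+1)$.
\end{thm}

If there are $r$ agents and each has to be satisfied only with one part, then far fewer elements need to be removed.

\begin{thm}\label{second}
Let $r\geq 2$, let $u_1,\ldots,u_r$ be arbitrary set functions on $E$, and set $c_r=20\log_2r+100$. There is a partition $(B_1,\ldots,B_r)$ of $E$, with part sizes differing by at most $c_r$, such that, for all $j,j'$,
$$u_j(B_j\setminus Y)\geq u_j(B_{j'}\setminus Z)\quad\text{for some sets }Y,Z\text{ with }|Y|,|Z|\leq c_r.$$
\end{thm}

Both results follow from Theorem~\ref{main}, in which a preference may depend on the whole partition. Its statement is postponed until the necessary terms have been defined.

\section{Motivation and Background}
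For additive functions, the arithmetic of $r$ plays no role. Spencer's theorem \cite{Spencer} has multicolor versions for every $r$ \cite{DS}. These yield fair divisions of indivisible goods among any number of groups \cite{MS}. Alon's necklace theorem \cite{Alon} is proved for primes and extends to all $r$ by splitting the parts again. This last step fails without additivity, since halves of two sets of equal value need not have equal values.

The study of non-additive discrepancy is recent. Hollender, Manurangsi, Meka and Suksompong \cite{HMMS} obtained the bound $O(\sqrt{m\log m})$ for two colors. Dupr\'e la Tour and Fujii \cite{DF} obtained $O(\sqrt{m\log(mr)})$ for prime powers $r$, leaving the other values of $r$ open. Both proofs round a continuous consensus division. Dupr\'e la Tour and Igarashi \cite{DI} proved consensus up to $m$ goods and $m$ chores for arbitrary functions, again for prime powers. For a single function, the equipartition theorem of Avvakumov and Karasev \cite{AK2} is available for all $r$. For $m\geq 2$ and $r$ not a prime power, we know of no earlier bound that is independent of $n$.

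Envy-freeness meets the same obstacle. B\'erczi et al.\ \cite{Berczi} treated two agents with arbitrary valuations and raised the problem for more agents. Envy-freeness up to one good and one chore can be achieved if all valuations are nonnegative or all are nonpositive \cite{BLV}, or if the number of agents is a prime power \cite{DI}. Theorem~\ref{second} needs neither assumption.

The restriction has a topological cause. If $r$ is not a prime power, then every finite complex with a free action of the symmetric group $S_r$ maps equivariantly to $(\R^2)^r$ minus the diagonal \cite{AKS}. Hence the usual argument gives nothing for two functions, however many cuts are allowed. For the same $r$, connected envy-free divisions of a segment may fail to exist under general preferences \cite{AK1}.

Our argument bears some resemblance to the method used by Alishahi and Hajiabolhassan \cite{AH2} for the chromatic number of tree graphs; see also \cite{AH1}. They order the edges of a graph by concatenating closed tours, and consider colorings that alternate along this ordering and leave a few edges neutral. Each neutral edge supplies one dimension for Tucker's lemma, while the ordering controls the coloring locally. We have a similar exchange between alternation and dimension, but give each element its own closed tour in time. Each change of color then supplies one dimension, and only the elements that change color near a suitably chosen moment become neutral. The gain is that the cyclic group of colors becomes a subgroup of the circle of time shifts, and the Borsuk-Ulam theorem for the circle has no arithmetic hypothesis.

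Several other ingredients have precedents. Spheres of step functions with few sign changes go back to Hobby and Rice \cite{HR}. Adams, Bush and Frick \cite{ABF} related Borsuk-Ulam theorems to trigonometric moments. Frick and Sober\'on \cite{FS} proposed passing to a large cyclic symmetry in order to go beyond prime powers; no result of that preprint is used here. Averaging demands to obtain a matching is due to Gale \cite{Gale}.

Section~\ref{altsec} defines colorings that vary in time and states the two classical results that we use. Section~\ref{fairsec} contains the proofs and discusses what remains open.

\section{Alternation Number of Schedules}\label{altsec}
Set $P=10n+2$ and $\ell=rP$, so that $\ell$ is even. A {\it schedule} is a tuple $\gamma=(\gamma_e)_{e\in E}$ of right-continuous step functions $\gamma_e:\R\to\Z_r$, with finitely many jumps in bounded intervals, such that
$$\gamma_e(t+P)=\gamma_e(t)+1\qquad\text{for all }t\in\R.$$
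We call $\gamma_e(t)$ the color of $e$ at time $t$. A {\it change} of $\gamma$ is a pair $(e,t)$ such that $\gamma_e$ jumps at $t$. Changes repeat with period $P$. The {\it alternation number} $\alt(\gamma)$ is the number of changes with $t\in[0,P)$. Since $r\geq 2$, every element contributes at least one.

Let ${\cal S}$ be the space of schedules with the metric
$$\rho(\gamma,\gamma')=\sum_{e\in E}\lambda\{t\in[0,P):\gamma_e(t)\neq\gamma'_e(t)\},$$
where $\lambda$ is Lebesgue measure. For $s\in\R$, define the {\it shift} $s\cdot\gamma$ by $(s\cdot\gamma)_e(t)=\gamma_e(t+s)$. Shifts preserve $\rho$ and $\alt$, and
$$\rho(s\cdot\gamma,s'\cdot\gamma')\leq \alt(\gamma)|s-s'|+\rho(\gamma,\gamma').$$
Thus the circle $\R/\ell\Z$ acts continuously on ${\cal S}$. The shift by $P$ adds $1$ to every color.

A {\it cyclic family} is a tuple $(g_a)_{a\in\Z_r}$ of continuous functions ${\cal S}\to[0,\infty)$ with $g_{a+1}(P\cdot\gamma)=g_a(\gamma)$. For such a family,
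\begin{equation}\label{cyc}
g_a(t\cdot\gamma)=g_0((t-aP)\cdot\gamma).
\end{equation}

The same circle acts on the unit sphere $S^{2K+1}\subset\C^{K+1}$ by $s\cdot z=\exp(2\pi {\rm i}s/\ell)z$. We need the Borsuk-Ulam theorem for this action.

\begin{alphthm}[\cite{FHR}]\label{BU}
Let $\nu_1,\ldots,\nu_K$ be nonzero integers. If continuous functions $\Phi_1,\ldots,\Phi_K:S^{2K+1}\to\C$ satisfy $\Phi_j(\zeta z)=\zeta^{\nu_j}\Phi_j(z)$ whenever $|\zeta|=1$, then they have a common zero.
\end{alphthm}

Indeed, these functions form a section of a sum of $K$ line bundles over $\C P^K$ whose top Chern number is $\pm\nu_1\cdots\nu_K\neq 0$.

For a continuous $\ell$-periodic function $h$, write
$$\widehat h(\nu)={1\over \ell}\int_0^\ell h(t)\exp(-2\pi {\rm i}\nu t/\ell)\,dt\qquad(\nu\in\Z).$$
The second result is the Bohr-Favard inequality.

\begin{alphthm}[\cite{Bohr,Favard}]\label{BF}
Let $h:\R\to\R$ be $\ell$-periodic and $L$-Lipschitz, and let $F$ be a positive integer. If $\widehat h(\nu)=0$ for all $|\nu|<F$, then $|h(t)|\leq L\ell/(4F)$ for all $t$.
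\end{alphthm}

\section{Fair Partitions}\label{fairsec}
A {\it partial coloring} is a tuple $X=(X_a)_{a\in\Z_r}$ of pairwise disjoint subsets of $E$. The elements of $X_a$ have color $a$, and the elements in no $X_a$ are {\it neutral}. Let $X+1$ be the partial coloring obtained by adding $1$ to every color.

\begin{defin}
A {\it rule} $R$ assigns a nonempty set $R(X)\subseteq\Z_r$ to each partial coloring $X$, in such a way that $R(X+1)=R(X)+1$. Consider a partition $(A_a)_{a\in\Z_r}$ of $E$ together with sets $N_a\subseteq A_a$. A partial coloring $X$ is {\it admissible} if $A_b\setminus N_b\subseteq X_b\subseteq A_b$ for every $b$. The rule $R$ {\it accepts} the color $a$ if $a\in R(X)$ for some admissible $X$.
\end{defin}

For example, a set function $f$ gives the rule $R_f$, where $R_f(X)$ is the set of colors $a$ maximizing $f(X_a)$.

\begin{thm}\label{main}
Let $r\geq 2$ and $m\geq 0$, and let $R_1,\ldots,R_m$ be rules.
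\begin{enumerate}
\item[{\rm a)}] There are a partition $(A_a)_{a\in\Z_r}$ of $E$ and sets $N_a\subseteq A_a$ with $|N_a|\leq 20(m+1)$ such that every $R_i$ accepts every color.
\item[{\rm b)}] Let $U_1,\ldots,U_r$ be further rules. With the bound $|N_a|\leq 20(m+4+\log_2r)$, one can in addition find a bijection $\pi:\{1,\ldots,r\}\to\Z_r$ such that $U_j$ accepts $\pi(j)$ for every $j$.
\end{enumerate}
\end{thm}

The proof requires three lemmas. The first says that each change beyond the unavoidable $n$ supplies one dimension. It is essential that $n$ enters only additively.

\begin{lem}\label{sphere}
For every integer $K\geq 0$ there is a continuous map $\Psi_K:S^{2K+1}\to{\cal S}$ such that $\Psi_K(s\cdot z)=s\cdot\Psi_K(z)$ and $\alt(\Psi_K(z))\leq n+2K$ for all $s$ and $z$.
\end{lem}
\begin{proof}
Let $o$ be the schedule with $o_e(t)=\lfloor t/P\rfloor \bmod r$ for every $e$. Then $\alt(o)=n$. Write $E=\{e_1,\ldots,e_n\}$, and order $E\times[0,P)$ by concatenating the time intervals of $e_1,\ldots,e_n$. We contract ${\cal S}$ to $o$ by overwriting an initial segment of this ordering. For $x\in[0,1]$, let $H(\gamma,x)$ be the schedule determined on $[0,P)$ by
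$$H(\gamma,x)_{e_j}(t)=\begin{cases}0&\text{if }(j-1)P+t<xnP,\\ \gamma_{e_j}(t)&\text{otherwise.}\end{cases}$$
Then $H(\gamma,0)=\gamma$ and $H(\gamma,1)=o$. The map $H$ is continuous, because
$$\rho(H(\gamma,x),H(\gamma',x'))\leq\rho(\gamma,\gamma')+nP|x-x'|.$$
A completely overwritten element has one change in $[0,P)$, which is no more than it had before. At most one element is partly overwritten, and it can gain changes only at the two ends of the overwritten interval. Hence
\begin{equation}\label{two}
\alt(H(\gamma,x))\leq\alt(\gamma)+2.
\end{equation}

Set $\Psi_0(s\cdot 1)=s\cdot o$. For $K\geq 1$, consider the quotient map
$$S^{2K-1}\times[0,1]\times(\R/\ell\Z)\longrightarrow S^{2K+1},\qquad (y,x,s)\longmapsto s\cdot(\sqrt{1-x^2}\,y,\ x),$$
and define
$$\Psi_K\big(s\cdot(\sqrt{1-x^2}\,y,\ x)\big)=s\cdot H(\Psi_{K-1}(y),x).$$
If $0<x<1$, then the point determines $(y,x,s)$. If $x=0$, then the right side is $\Psi_{K-1}(s\cdot y)$, and if $x=1$, then it is $s\cdot o$. In each case it depends only on the point of $S^{2K+1}$. Therefore $\Psi_K$ is well defined and continuous. It commutes with shifts by construction, and the bound on $\alt$ follows from~(\ref{two}) by induction.
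\end{proof}

We spend these dimensions on making low Fourier coefficients vanish. The outcome is a schedule that behaves well near every moment.

\begin{lem}\label{window}
Let $k\geq 0$ be an integer. Let $(g_{i,a})_{a\in\Z_r}$, for $0\leq i\leq m$, and $(d_a)_{a\in\Z_r}$ be cyclic families. Suppose that $\max_a g_{i,a}\geq 1$ on ${\cal S}$ for each $i$. Then there is a schedule $\gamma$ with $\alt(\gamma)\leq n+(m+1+2k)\ell$ and the following properties.
\begin{enumerate}
\item[{\rm a)}] For all $i$, $a$ and $t\in\R$, there is an $s\in[t-1,t+1]$ with $g_{i,a}(s\cdot\gamma)>0$.
\item[{\rm b)}] For every $a$, the Fourier coefficients of $t\mapsto d_a(t\cdot\gamma)$ vanish for $1\leq|\nu|\leq k\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{cyc}), it suffices to obtain both properties for $a=0$. Write $x_+=\max\{x,0\}$ and define
$$D_i(\eta)=\min_{s\in\R}\Big(|s|+2\big(1-g_{i,0}(s\cdot\eta)\big)_+\Big),\qquad\eta\in{\cal S}.$$
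The minimum may be restricted to $|s|\leq 2$, so $D_i$ is continuous. The function $t\mapsto D_i(t\cdot\eta)$ is $1$-Lipschitz, and $D_i(\eta)=0$ whenever $g_{i,0}(\eta)\geq 1$.

Let $K=(m+1)\ell/2+k\ell$. For a continuous $G:{\cal S}\to\R$, let $\Phi_{G,\nu}(z)$ be the $\nu^{th}$ Fourier coefficient of $t\mapsto G(t\cdot\Psi_K(z))$. This function is continuous in $z$, and $\Phi_{G,\nu}(\zeta z)=\zeta^\nu\Phi_{G,\nu}(z)$ for $|\zeta|=1$. By Theorem~\ref{BU}, the $K$ functions
$$\Phi_{D_i,\nu}\quad(0\leq i\leq m,\ 1\leq\nu\leq\ell/2),\qquad \Phi_{d_0,\nu}\quad(1\leq\nu\leq k\ell)$$
have a common zero $z$. Set $\gamma=\Psi_K(z)$. Lemma~\ref{sphere} gives the bound on $\alt(\gamma)$. Since $D_i$ and $d_0$ are real, the corresponding coefficients with negative index vanish too. This proves (b).

For (a), fix $i$ and $t_0\in\R$. By the hypothesis and (\ref{cyc}), there is an integer $b$ with $D_i((t_0-bP)\cdot\gamma)=0$. The function
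$$h(t)=D_i(t\cdot\gamma)-D_i((t-bP)\cdot\gamma)$$
is $2$-Lipschitz, has mean zero, and satisfies $\widehat h(\nu)=0$ for $1\leq|\nu|\leq\ell/2$. Theorem~\ref{BF} with $F=\ell/2$ gives $D_i(t_0\cdot\gamma)=h(t_0)\leq 1$. By the definition of $D_i$, there is an $s$ with $|s-t_0|\leq 1$ and $g_{i,0}(s\cdot\gamma)\geq 1/2$.
\end{proof}

The last lemma is needed only for part (b) of Theorem~\ref{main}.

\begin{lem}\label{matching}
Let $k=\lceil\log_4(2r)\rceil$. For $1\leq j\leq r$ and $a\in\Z_r$, let $\phi_{j,a}:\R\to[0,\infty)$ be continuous and $\ell$-periodic, with $\sum_a\phi_{j,a}=1$ for each $j$. Suppose that each function $\phi_a=\sum_j\phi_{j,a}$ has mean $1$ and satisfies $\widehat{\phi_a}(\nu)=0$ for $1\leq|\nu|\leq k\ell$. Then there is a bijection $\pi:\{1,\ldots,r\}\to\Z_r$ such that every $\phi_{j,\pi(j)}$ is positive somewhere in $[-1,1]$.
\end{lem}
\begin{proof}
Let $\kappa$ be the probability density on $\R$ proportional to $\big({\sin\pi t\over\pi t}\big)^{2k}$. Before normalization, the integral over $[-{1\over 2},{1\over 2}]$ exceeds $(2/\pi)^{2k}$, while the integral over $|t|>1$ is at most $2\pi^{-2k}$. Consequently,
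$$\delta:=\int_{|t|>1}\kappa(t)\,dt<2\cdot 4^{-k}\leq{1\over r}.$$
The transform $\int_\R\kappa(t)\exp(-2\pi{\rm i}\xi t)\,dt$ is a multiple of the $2k$-fold convolution of the indicator of $[-{1\over 2},{1\over 2}]$, so it vanishes for $|\xi|\geq k$. Hence all Fourier coefficients with $\nu\neq0$ of the continuous periodic function $\kappa*\phi_a$ vanish, and this function is identically $1$. As $\kappa$ is even, we get $\int_\R\kappa\phi_a=1$.

Set $Q_{j,a}=\int_{-1}^1\kappa\phi_{j,a}$. Each row of $Q$ has sum $1-\delta$, and each column has sum at most $1$. For a nonempty set $J$ of rows, the number of columns with a positive entry in a row of $J$ is therefore at least $(1-\delta)|J|>|J|-1$. Hall's theorem gives a bijection $\pi$ with $Q_{j,\pi(j)}>0$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For part (a), set $k=0$ and choose the rules $U_j$ arbitrarily. For part (b), set $k=\lceil\log_4(2r)\rceil$, so that $2k<3+\log_2r$. Let $c=m+1+2k$. In both cases it suffices to achieve $|N_a|\leq 20c$.

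There are five steps. The first turns schedules into random partial colorings, and the second chooses a schedule and a moment with few changes nearby. The third shows that the elements whose color is in doubt are not concentrated in any one color. The fourth defines the partition, and the fifth checks the rules.

\medskip\noindent{\bf Step I:} Cyclic families from rules\\
For a schedule $\eta$ and $w\in\{2,3,4\}$, let
$$\mu^w_{e,a}(\eta)=\lambda\{t\in[-w,w]:\eta_e(t)=a\}.$$
For fixed $e$ and $w$, this is a cyclic family with sum $2w$. Define
$$p_{e,a}=\min\{1,\ 2(\mu^2_{e,a}-3)_+\}.$$
Thus $p_{e,a}>0$ exactly when $\mu^2_{e,a}>3$, and $p_{e,a}=1$ exactly when $\mu^2_{e,a}\geq 7/2$. For each $e$, at most one $p_{e,a}(\eta)$ is positive.

Let $X(\eta)$ be the random partial coloring in which, independently, each $e$ receives color $a$ with probability $p_{e,a}(\eta)$ and is otherwise neutral. Its distribution depends continuously on $\eta$, and $X(P\cdot\eta)$ has the distribution of $X(\eta)+1$. Hence we obtain cyclic families
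$$g_{i,a}(\eta)=r\Pr[a\in R_i(X(\eta))]\qquad(1\leq i\leq m)$$
with $\max_ag_{i,a}\geq 1$. Similarly, let $d_{j,a}(\eta)$ be the probability that a uniformly chosen member of $U_j(X(\eta))$ equals $a$, and put $d_a=\sum_jd_{j,a}$.

One more family will control the sizes of the sets $N_a$. Set
$$q_a=\sum_{e\in E}\min\{1,\ \mu^4_{e,a},\ 2(8-\mu^4_{e,a})\},\qquad \bar q={1\over r}\sum_aq_a,\qquad g_{0,a}=(1+\bar q-q_a)_+.$$
Then $(g_{0,a})_a$ is cyclic. Also $\max_ag_{0,a}\geq 1$, since some $q_a$ is at most $\bar q$.

\medskip\noindent{\bf Step II:} A moment with few changes\\
Apply Lemma~\ref{window} to these families to obtain $\gamma$ with $\alt(\gamma)\leq n+crP$. For $t$ uniform in $[0,P)$, the expected number of changes in $[t-5,t+5]$ is
$${10\,\alt(\gamma)\over P}\leq 10cr+{10n\over P}<10cr+1.$$
The conclusions of Lemma~\ref{window} are preserved by shifts. After shifting $\gamma$, we may therefore assume that
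\begin{equation}\label{few}
\gamma\text{ has at most }10cr\text{ changes in }[-5,5].
\end{equation}
Say that $e$ is {\it settled in $a$} if $\mu^3_{e,a}(\gamma)\geq 11/2$, and that $e$ {\it leans to $a$} if $3<\mu^3_{e,a}(\gamma)<11/2$. Denote the sets of such elements by $S_a$ and $L_a$, respectively. These $2r$ sets are pairwise disjoint, since $\sum_a\mu^3_{e,a}=6$.

\medskip\noindent{\bf Step III (Claim):} $|L_a|\leq 20c$ for every $a$.\\
By Lemma~\ref{window}(a), there is an $s\in[-1,1]$ with $g_{0,a}(s\cdot\gamma)>0$, that is,
$$q_a(s\cdot\gamma)<\bar q(s\cdot\gamma)+1.$$
The interval $I=[s-4,s+4]$ satisfies $[-3,3]\subseteq I\subseteq[-5,5]$. During $I$, an element of $L_a$ has color $a$ for time more than $3$ and other colors for time more than $1/2$. It thus contributes $1$ to $q_a(s\cdot\gamma)$, so $|L_a|\leq q_a(s\cdot\gamma)$.

An element with no change in $I$ contributes nothing to $\sum_bq_b(s\cdot\gamma)$. An element with $v\geq 1$ changes in $I$ takes at most $v+1\leq 2v$ colors there, so it contributes at most $2v$. By (\ref{few}), we have $\bar q(s\cdot\gamma)\leq 20c$. Therefore $|L_a|<20c+1$, and the claim follows because $c$ is an integer.

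\medskip\noindent{\bf Step IV:} The partition\\
Let $N=E\setminus\bigcup_aS_a$. Every element of $N$ changes color in $[-3,3]$, so $|N|\leq 10cr$ by~(\ref{few}). By Step III, we can partition $N$ into sets $N_a\supseteq L_a$ with $|N_a|\leq 20c$. Put $A_a=S_a\cup N_a$.

We claim that for $|s|\leq 1$, every value of $X(s\cdot\gamma)$ with positive probability is admissible. Note that $[s-2,s+2]\subseteq[-3,3]$. If $e\in S_a$, then $\mu^2_{e,a}(s\cdot\gamma)\geq 7/2$, so $e$ receives color $a$ with probability $1$. If $e$ receives color $a$ with positive probability, then $\mu^3_{e,a}(\gamma)\geq\mu^2_{e,a}(s\cdot\gamma)>3$, so $e\in S_a\cup L_a\subseteq A_a$. This proves the claim.

\medskip\noindent{\bf Step V:} The accepted colors\\
Let $1\leq i\leq m$ and $a\in\Z_r$. Lemma~\ref{window}(a) gives an $s\in[-1,1]$ such that $a\in R_i(X(s\cdot\gamma))$ with positive probability. By Step IV, the rule $R_i$ accepts $a$. This proves (a), as well as the assertion about the rules $R_i$ in (b).

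For the rest of (b), set $\phi_{j,a}(t)=d_{j,a}(t\cdot\gamma)$. Then $\sum_a\phi_{j,a}=1$. The $r$ functions $\phi_a(t)=d_a(t\cdot\gamma)$ have sum $r$ and are translates of each other by (\ref{cyc}), so each has mean $1$. By Lemma~\ref{window}(b), Lemma~\ref{matching} applies and yields a bijection $\pi$. For each $j$ there is an $s\in[-1,1]$ such that $\pi(j)\in U_j(X(s\cdot\gamma))$ with positive probability. By Step IV, the rule $U_j$ accepts $\pi(j)$.
\end{proof}

\noindent{\bf Completing the proofs of Theorems~\ref{first} and~\ref{second}.}
Apply Theorem~\ref{main}(a) to the rules $R_{f_i}$. For all $i$ and $a$, there is an admissible $X$ with $f_i(X_a)\geq f_i(X_b)$ for every $b$. Take $Y=A_a\setminus X_a$ and $Z=A_b\setminus X_b$. If $f_i$ is $1$-Lipschitz, then $f_i(A_b)-f_i(A_a)\leq|Y|+|Z|\leq 40(m+1)$. This proves Theorem~\ref{first}.

For Theorem~\ref{second}, apply Theorem~\ref{main}(b) with $U_j=R_{u_j}$ and $m=1$, where $R_1$ is the rule of the function $S\mapsto|S|$. Then $|N_a|\leq c_r$ for all $a$. Set $B_j=A_{\pi(j)}$. The inequalities for $u_j$ follow as above. For each $a$, an admissible $X$ with $a\in R_1(X)$ gives $|A_a|\geq|X_a|\geq|X_b|\geq|A_b|-c_r$ for every $b$. \hfill$\square$

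\bigskip
If the functions in Theorem~\ref{first} are monotone, then $f_i(A_a)\geq f_i(A_b\setminus N_b)$ for all $i,a,b$. Thus $m$ agents with monotone valuations have a consensus $1/r$-division up to $20(m+1)$ goods for every $r$. In particular, however they are divided into $r$ groups, there is an allocation to the groups that is envy-free up to $20(m+1)$ goods.

The theorem also applies to graph parameters. Adding an edge changes the number of edges, the chromatic number and the size of a minimum cut by at most one each. Hence, for every $r$, every graph decomposes into $r$ spanning subgraphs that agree in all three parameters up to an additive error of $160$.

The bound on $|N_a|$ in Theorem~\ref{first} is best possible up to an absolute constant factor. To see this, let $E$ be the disjoint union of sets $E_1,\ldots,E_m$ of size $r-1$, and let $f_i(S)=|S\cap E_i|$. For each $i$, some part misses $E_i$, which forces $A_b\cap E_i\subseteq N_b$ for every $b$. Therefore $\sum_b|N_b|=m(r-1)$, and some $N_b$ has at least $m/2$ elements.

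Our bounds do not recover the full strength of those known for prime powers. The example above does not limit the discrepancy itself, and we do not know whether the bound $O(\sqrt{m\log(mr)})$ of \cite{DF} holds for every $r$. Nor do we know whether $c_r$ in Theorem~\ref{second} can be replaced by an absolute constant. The logarithm enters only through Lemma~\ref{matching}.

\end{document}
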